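\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dom}{\mathcal D}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Kato's formula for quaternionic operators]
{Kato's formula for quaternionic operators using integration along two rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the quaternionic Kato formula of Colombo and
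Gantner: if $T$ is of type $(M,\omega)$ and $0<\alpha<1$, then Kato's integral is
the right $S$-resolvent of an operator of type $(M,\alpha\omega)$.

The proof rests on one identity, obtained by multiplying two copies of the
integral taken along different rays. It gives the resolvent equation directly on
the whole of the required sector. We use no functional calculus, no approximation
by invertible operators and no analytic continuation, and we do not assume Kato's
theorem for complex operators.
\end{abstract}

\maketitle

\section{Introduction}

Complex function theory provides the standard way of forming functions of a linear
operator, and fractional powers are one of its basic applications. Their theory
goes back to, among others, Balakrishnan \cite{Bal}, Kato \cite{Kato} and Komatsu
\cite{Kom}; the books \cite{Haase,MS} give full accounts.

The study of operators on quaternionic spaces was prompted by quantum mechanics
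\cite{Adler}. Their spectral theory is built on the $S$-spectrum and on slice
hyperholomorphic functions \cite{CSS}. In this framework Colombo and Gantner
\cite{CG} defined fractional powers, which have since been applied to nonlocal
diffusion \cite{CG2,CGbook,CMS}. Our purpose is to give a short, self-contained
proof of their main result, the quaternionic version of Kato's formula.

\medskip
We begin with the classical case. Let $A$ be closed and densely defined on a
complex Banach space. Suppose that $\lambda(\lambda+A)^{-1}$ exists for
$|\Arg\lambda|<\pi-\omega$, is bounded on every smaller sector, and has norm at
most $M$ for $\lambda>0$. Kato showed that, for $0<\alpha<1$, the formula
\[
(\lambda+A^\alpha)^{-1}=\frac{\sin(\alpha\pi)}{\pi}\int_0^\infty
\frac{t^\alpha}{\lambda^2+2\lambda t^\alpha\cos(\alpha\pi)+t^{2\alpha}}\,
(t+A)^{-1}\,dt,\qquad\lambda>0,
\]
defines an operator $A^\alpha$ that has the same properties with $\alpha\omega$ in
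place of $\omega$.

For a quaternionic operator $T$ the resolvent gives way to the right $S$-resolvent
$S_R^{-1}(s,T)$, and the corresponding hypothesis is that $T$ be of type
$(M,\omega)$; see Definition~\ref{def:type}. Kato's integral becomes
\begin{equation}\label{eq:F}
F_\alpha(p,T)=\frac{\sin(\alpha\pi)}{\pi}\int_0^\infty
t^\alpha\bigl(p^2-2pt^\alpha\cos(\alpha\pi)+t^{2\alpha}\bigr)^{-1}
S_R^{-1}(-t,T)\,dt .
\end{equation}
Theorem~5.5 of \cite{CG} provides an operator $B_\alpha$ of type
$(M,\alpha\omega)$ with $S_R^{-1}(p,B_\alpha)=F_\alpha(p,T)$ for all quaternions
$p$ with $\arg p>\phi_0$, where $\phi_0>\max\{\alpha\pi,\omega\}$. We prove this,
for all $p$ with $\arg p>\alpha\pi$, as Theorem~\ref{thm:main}.

\medskip
The proof in \cite{CG} follows Kato's plan, which has three stages. First, for
invertible $T$, the integral is rewritten as a contour integral and shown to
satisfy the resolvent equation for real parameters. Second, invertibility is
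removed by approximating $T$ with $T+\varepsilon$. Third, the resolvent of
$B_\alpha$ is continued analytically to a larger sector by turning the ray of
integration. Over the quaternions the first stage also needs the $S$-resolvent
equation, and the third needs a theorem that forbids continuation beyond the
$S$-resolvent set \cite[Section~3]{CG}.

Two other routes are now available. One can develop the quaternionic
$H^\infty$-functional calculus and treat $T^\alpha$ within it \cite{CG2,CGbook},
as in the complex theory of \cite{Haase}; see \cite{CMS} for a recent version for
Clifford operators. Alternatively, one can regard $T$ as a complex operator,
following Gantner \cite{Gantner}, and apply Kato's theorem. The latter is the
shortest route that we know of. It removes the quaternionic difficulties, but
leaves all of the complex proof to be done.

We also pass to a complex operator, but then replace the three stages by one
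computation. Take Kato's integral at $\lambda$ along one ray and at $\mu$ along
another. Since the rays are different, the classical resolvent identity splits
the product into two absolutely convergent integrals, whether or not $T$ is
invertible. Evaluating them gives the resolvent equation. The case $\lambda=\mu$
of that equation says that the choice of ray is irrelevant, and letting the rays
vary covers exactly the sector belonging to the angle $\alpha\omega$.

Several ingredients are taken from earlier work. The kernel, the turning of the
ray and the recovery of an operator from a pseudo-resolvent are in \cite{Kato}.
Two disjoint paths are the usual device for multiplying Riesz--Dunford integrals,
and products of integrals of resolvents over the positive half-line were computed
directly by Balakrishnan \cite{Bal} and Hirsch \cite{Hirsch}.
Lemma~\ref{lem:dict} is a variant of results of Gantner \cite{Gantner} and
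Vasilescu \cite{Vas}, written in the language of stem functions \cite{GP}. The
contribution of this paper is the computation on two rays in
Proposition~\ref{prop:rays}, for which we know no earlier source.

\medskip
\noindent\emph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the notation and relates the $S$-resolvent to a
complex resolvent. Section~\ref{sec:kato} proves Kato's formula.
Section~\ref{sec:inv}, which the proof does not use, compares the result with the
contour integrals that appear in \cite{CG} when $T$ is invertible.

\section{Preliminary results}\label{sec:prelim}

\subsection{The $S$-resolvent operator}
Let $\hh$ denote the quaternions and let $\Sph=\{I\in\hh:I^2=-1\}$. For
$z=x+iy\in\C$ and $I\in\Sph$ put $z_I=x+Iy$. The map $z\mapsto z_I$ embeds the
field $\C$ in $\hh$, and every quaternion has the form $z_I$. We take
$\Arg z\in(-\pi,\pi]$, use principal powers, and set
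\[
\arg z_I=|\Arg z|,\qquad \Sigma(\theta)=\{s\in\hh\setminus\{0\}:\arg s>\theta\}.
\]

Throughout, $V$ is a two-sided quaternionic Banach space, operators on $V$ are
right linear, and $\B(V)$ is the space of bounded ones. Quaternions act on $\B(V)$
by $(aA)v=a(Av)$, so that $\|aA\|=|a|\|A\|$. For a closed operator $T$ let
$\Q_s(T)=T^2-2\Re(s)T+|s|^2$, with domain $\dom(T^2)$. The $S$-resolvent set
$\rho_S(T)$ consists of those $s\in\hh$ for which $\Q_s(T)$ has an inverse in
$\B(V)$, and for such $s$ the right $S$-resolvent is
\[
S_R^{-1}(s,T)=(\overline s-T)\Q_s(T)^{-1}\in\B(V).
\]

\begin{definition}[{\cite[Definition~5.1]{CG}}]\label{def:type}
Let $M>0$ and $0<\omega<\pi$. A closed, densely defined operator $T$ is of
\emph{type $(M,\omega)$} if $\Sigma(\omega)\subset\rho_S(T)$, if
$sS_R^{-1}(s,T)$ is bounded on $\Sigma(\theta)$ for each $\theta\in(\omega,\pi)$,
and if $\|tS_R^{-1}(-t,T)\|\le M$ for $t>0$.
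\end{definition}

\subsection{Complexification}
Let $V_\C=V\oplus iV$ be the complexification of the real space underlying $V$,
with the norm $\|u+iv\|=\max_\varphi\|u\cos\varphi-v\sin\varphi\|$. An operator
$T$ on $V$ extends by $T(u+iv)=Tu+iTv$, and we keep the same letter for the
extension. This preserves closedness and operator norms. For $P,N\in\B(V)$ we have
\[
\max\{\|P\|,\|N\|\}\le\|P+iN\|\le\|P\|+\|N\|,
\]
so the operators $P+iN$ form a complex Banach algebra $\A$ containing $\B(V)$.
For $I\in\Sph$ define $\Lambda_I:\A\to\B(V)$ by $\Lambda_I(P+iN)=P+IN$. This map
fixes $\B(V)$, and for $z\in\C$ and $X\in\A$,
\begin{equation}\label{eq:Lambda}
\Lambda_I(zX)=z_I\Lambda_I(X),\qquad
\tfrac12\|X\|\le\max\{\|\Lambda_IX\|,\|\Lambda_{-I}X\|\}\le2\|X\|.
\end{equation}
The lower bound holds because $P$ and $IN$ are half the sum and half the
difference of $\Lambda_{\pm I}X$.

\begin{lemma}\label{lem:dict}
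Let $T$ be closed, $z\in\C$ and $I\in\Sph$. Then $z_I\in\rho_S(T)$ if and only if
$z-T$ and $\overline z-T$ are boundedly invertible on $V_\C$. In this case
$(z-T)^{-1}\in\A$ and
\[
\Lambda_I\bigl((z-T)^{-1}\bigr)=S_R^{-1}(z_I,T).
\]
\end{lemma}

\begin{proof}
The extension of $\Q=\Q_{z_I}(T)$ to $V_\C$ equals
$(z-T)(\overline z-T)=(\overline z-T)(z-T)$. If both factors are boundedly
invertible, then so is $\Q$. Conversely, if $\Q$ is bijective, then each factor is
surjective, and it is injective because its kernel lies in that of $\Q$. Its
inverse is bounded by the closed graph theorem. Finally, for $z=x+iy$,
\[
(z-T)^{-1}=(\overline z-T)\Q^{-1}=(x-T)\Q^{-1}-iy\Q^{-1},
\]
and $\Lambda_I$ maps this operator to $(\overline{z_I}-T)\Q^{-1}$.
\end{proof}

\begin{corollary}\label{cor:type}
A closed, densely defined operator $T$ is of type $(M,\omega)$ if and only if
$t+T$ is boundedly invertible on $V_\C$ for $t\ne0$ with $|\Arg t|<\pi-\omega$,
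the function $t(t+T)^{-1}$ is bounded on every smaller sector, and
$\|t(t+T)^{-1}\|\le M$ for $t>0$.
\end{corollary}

\begin{proof}
The set $\Sigma(\theta)$ consists of the points $s=-t_I$ with $I\in\Sph$ and
$|\Arg t|<\pi-\theta$, and this complex sector is invariant under conjugation.
Apply Lemma~\ref{lem:dict} and \eqref{eq:Lambda}, noting that
$\Lambda_I(t(t+T)^{-1})=sS_R^{-1}(s,T)$ and that $(t+T)^{-1}\in\B(V)$ for $t>0$.
\end{proof}

\section{Kato's formula}\label{sec:kato}

Let $T$ be of type $(M,\omega)$, let $0<\alpha<1$, and put
$c=\sin(\alpha\pi)/\pi$. On the sector $|\Arg t|<\pi-\omega$ the function
$U(t)=(t+T)^{-1}\in\A$ is holomorphic and its values commute. For $\lambda\neq0$
set
\[
f_\lambda^\pm(t)=\frac1{\lambda+e^{\pm i\alpha\pi}t^\alpha},\qquad
k_\lambda(t)=\frac{f_\lambda^-(t)-f_\lambda^+(t)}{2\pi i}
=c\,t^\alpha f_\lambda^+(t)f_\lambda^-(t)
=\frac{c\,t^\alpha}{\lambda^2+2\lambda t^\alpha\cos(\alpha\pi)+t^{2\alpha}} .
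\]
We write $L_\theta$ for the ray $\{re^{i\theta}:r>0\}$, oriented away from $0$.

\begin{definition}
An angle $\theta$ is \emph{admissible} for $\lambda$ if
\[
|\theta|<\pi-\omega\qquad\text{and}\qquad
\delta:=\alpha\pi+|\Arg\lambda-\alpha\theta|<\pi .
\]
\end{definition}

The admissible angles form an open set. It is nonempty for every $\lambda$ in the
sector $\Omega=\{\lambda\ne0:|\Arg\lambda|<\pi-\alpha\omega\}$. Indeed, if
$\Arg\lambda=q(\pi-\alpha\omega)$ with $|q|<1$, then the choice
\begin{equation}\label{eq:choice}
\theta=q(\pi-\omega)\qquad\text{gives}\qquad\delta=\alpha\pi+|q|(1-\alpha)\pi<\pi .
\end{equation}
Projection onto the bisector shows that
$|ae^{i\varphi}+be^{i\psi}|\ge(a+b)\cos\frac{\varphi-\psi}2$ for $a,b\geq0$. Hence,
if $\theta$ is admissible for $\lambda$,
\begin{equation}\label{eq:lower}
|\lambda+r^\alpha e^{i\alpha\varphi}|\ge(|\lambda|+r^\alpha)\cos(\delta/2)
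\qquad\text{for }r>0,\ |\varphi-\theta|\le\pi .
\end{equation}

\begin{lemma}\label{lem:kernel}
If $\theta$ is admissible for $\lambda$, then
\begin{align}
\int_{L_\theta}|k_\lambda(t)|\,\frac{|dt|}{|t|}
&\le\frac1{|\lambda|\cos^2(\delta/2)},\label{eq:L1}\\
\int_{L_\theta}\frac{k_\lambda(t)}{t+re^{i\varphi}}\,dt
&=\frac1{\lambda+r^\alpha e^{i\alpha\varphi}}
\qquad\text{for }r>0,\ |\varphi-\theta|<\pi.\label{eq:cauchy}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:L1}, use \eqref{eq:lower} with $\varphi=\theta\pm\pi$ together with
\[
c\int_0^\infty\frac{r^{\alpha-1}\,dr}{(|\lambda|+r^\alpha)^2}
=\frac{c}{\alpha|\lambda|}\le\frac1{|\lambda|}.
\]
By \eqref{eq:lower}, the right side of \eqref{eq:cauchy} is a holomorphic function
of $re^{i\varphi}$ on the plane cut along $\{0\}\cup(-L_\theta)$. It is bounded,
it is $O(r^{-\alpha})$ at infinity, and it extends continuously to the edges
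$\varphi=\theta\pm\pi$, with values $f_\lambda^\pm(t)$ at the point $-t$. Apply
Cauchy's formula on a keyhole contour. The contributions of the two circles tend
to zero, and the two edges give the left side of \eqref{eq:cauchy}.
\end{proof}

By \eqref{eq:L1}, the integral
\[
K_\theta(\lambda)=\int_{L_\theta}k_\lambda(t)U(t)\,dt\in\A
\]
converges absolutely whenever $\theta$ is admissible for $\lambda$, and
\begin{equation}\label{eq:Kbound}
\|\lambda K_\theta(\lambda)\|\le
\frac{\sup_{t\in L_\theta}\|tU(t)\|}{\cos^2(\delta/2)} .
\end{equation}
All these operators commute. The next proposition is the main step.

\begin{proposition}\label{prop:rays}
For $\lambda\in\Omega$, the operator $K(\lambda)=K_\theta(\lambda)$ does not
depend on the admissible angle $\theta$, and
\begin{equation}\label{eq:res}
K(\mu)-K(\lambda)=(\lambda-\mu)K(\lambda)K(\mu)\qquad\text{for }\lambda,\mu\in\Omega .
\end{equation}
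\end{proposition}

\begin{proof}
Let $\theta$ be admissible for $\lambda$ and $\eta$ for $\mu$, with
$\theta\ne\eta$. It suffices to prove
\begin{equation}\label{eq:tworays}
K_\eta(\mu)-K_\theta(\lambda)=(\lambda-\mu)K_\theta(\lambda)K_\eta(\mu).
\end{equation}
Indeed, the case $\lambda=\mu$ is the independence of the angle. Then
\eqref{eq:res} follows, because by openness we can always choose $\theta\neq\eta$.

By symmetry we may assume $\eta<\theta$, so that $0<\theta-\eta<2\pi$. For
$t\in L_\theta$ and $s\in L_\eta$ the resolvent identity reads
\[
U(t)U(s)=\frac{U(s)}{t-s}+\frac{U(t)}{s-t}.
\]
Since $|t-s|\ge(|t|+|s|)\sin\frac{\theta-\eta}2$, each term on the right has norm
at most $C/(|t||s|)$. By \eqref{eq:L1}, we may multiply by $k_\lambda(t)k_\mu(s)$
and apply Fubini's theorem to each term separately. Writing
$-s=|s|e^{i(\eta+\pi)}$ and $-t=|t|e^{i(\theta-\pi)}$ in \eqref{eq:cauchy}, we
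find the inner integrals
\[
\int_{L_\theta}\frac{k_\lambda(t)}{t-s}\,dt=f_\lambda^+(s),\qquad
\int_{L_\eta}\frac{k_\mu(s)}{s-t}\,ds=f_\mu^-(t).
\]
Therefore
\[
K_\theta(\lambda)K_\eta(\mu)
=\int_{L_\eta}k_\mu f_\lambda^+\,U\,ds+\int_{L_\theta}k_\lambda f_\mu^-\,U\,dt .
\]
Put $h(t)=c\,t^\alpha f_\lambda^+(t)f_\mu^-(t)$. From
$\lambda-\mu=1/f_\lambda^\pm-1/f_\mu^\pm$ we get
\[
(\lambda-\mu)k_\mu f_\lambda^+=k_\mu-h\quad\text{on }L_\eta,\qquad
(\lambda-\mu)k_\lambda f_\mu^-=h-k_\lambda\quad\text{on }L_\theta,
\]
and thus
\[
(\lambda-\mu)K_\theta(\lambda)K_\eta(\mu)
=K_\eta(\mu)-K_\theta(\lambda)+\int_{L_\theta}hU\,dt-\int_{L_\eta}hU\,dt .
\]
If $\eta\le\Arg t\le\theta$, then $\Arg t+\pi$ is within $\pi$ of $\theta$, and
$\Arg t-\pi$ is within $\pi$ of $\eta$. So \eqref{eq:lower} shows that $hU$ is
holomorphic at every such $t\neq0$, with
$\|th(t)U(t)\|\le C\min\{|t|^\alpha,|t|^{-\alpha}\}$. By Cauchy's theorem the last
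two integrals are equal, which proves \eqref{eq:tworays}.
\end{proof}

\begin{theorem}[Kato's formula]\label{thm:main}
Let $T$ be of type $(M,\omega)$ and let $0<\alpha<1$. There is a closed, densely
defined operator $B_\alpha$ of type $(M,\alpha\omega)$ such that
\[
S_R^{-1}(p,B_\alpha)=F_\alpha(p,T)\qquad\text{for all }p\in\Sigma(\alpha\pi),
\]
where the integral \eqref{eq:F} converges absolutely in $\B(V)$.
\end{theorem}

\begin{proof}
For $\lambda>0$ the angle $0$ is admissible and $k_\lambda>0$ on $L_0$. Hence
$K(\lambda)\in\B(V)$. With $G(t)=tU(t)$, the substitution $t=\lambda^{1/\alpha}r$
gives
\[
\lambda K(\lambda)=\int_0^\infty G(\lambda^{1/\alpha}r)\,k_1(r)\,\frac{dr}r .
\]
Letting $r\downarrow0$ in \eqref{eq:cauchy}, with $\lambda=1$ and
$\theta=\varphi=0$, shows that $k_1(t)\,dt/t$ is a probability measure. Moreover
$\|G(t)\|\le M$, and $G(t)v=v-U(t)Tv\to v$ as $t\to\infty$ for $v\in\dom(T)$. By
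density, $G(t)v\to v$ for every $v\in V$. Using dominated convergence, we obtain
\begin{equation}\label{eq:real}
\|\lambda K(\lambda)\|\le M\quad(\lambda>0),\qquad
\lim_{\lambda\to+\infty}\lambda K(\lambda)v=v\quad(v\in V).
\end{equation}

By \eqref{eq:res}, for every $\lambda\in\Omega$,
\begin{equation}\label{eq:factor}
K(\lambda)=K(1)\bigl(1-(\lambda-1)K(\lambda)\bigr)
=\bigl(1-(\lambda-1)K(\lambda)\bigr)K(1).
\end{equation}
Together with the limit in \eqref{eq:real}, this shows that $K(1)$ is injective on
$V$ and has dense range. Thus
\[
B_\alpha:=K(1)^{-1}-1,\qquad\dom(B_\alpha)=K(1)V,
\]
is closed, densely defined and right linear. On $V_\C$, the first equality in
\eqref{eq:factor} gives $(\lambda+B_\alpha)K(\lambda)=1$, and the second gives
$K(\lambda)(\lambda+B_\alpha)=1$ on the domain of $B_\alpha$. So
\[
K(\lambda)=(\lambda+B_\alpha)^{-1}\qquad\text{for all }\lambda\in\Omega .
\]
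By \eqref{eq:Kbound} with the choice \eqref{eq:choice}, $\lambda K(\lambda)$ is
bounded on $|\Arg\lambda|\le q_0(\pi-\alpha\omega)$ for each $q_0<1$. In view of
\eqref{eq:real} and Corollary~\ref{cor:type}, $B_\alpha$ is of type
$(M,\alpha\omega)$.

Finally, write $p\in\Sigma(\alpha\pi)$ as $p=-\lambda_I$. Then
$|\Arg\lambda|<(1-\alpha)\pi$, so $\lambda\in\Omega$ and the angle $0$ is
admissible for $\lambda$. For $t>0$ we have $-U(t)=S_R^{-1}(-t,T)$, and
Lemma~\ref{lem:dict} and \eqref{eq:Lambda} yield
\[
S_R^{-1}(p,B_\alpha)=-\Lambda_I\bigl(K_0(\lambda)\bigr)
=\int_0^\infty\bigl(k_\lambda(t)\bigr)_I\,S_R^{-1}(-t,T)\,dt=F_\alpha(p,T).
\]
The integral converges absolutely by \eqref{eq:L1}.
\end{proof}

The value at $p=-1$ determines $B_\alpha$, so it is the operator called
$T^\alpha$ in \cite[Definition~5.6]{CG}.

\section{Fractional powers of an invertible operator}\label{sec:inv}

When $0\in\rho_S(T)$, Colombo and Gantner also write $F_\alpha(p,T)$ as a contour
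integral, and they define negative powers by contour integrals. For completeness we
recover these descriptions, with the semigroup law. The arguments are the
classical ones, carried over by Lemma~\ref{lem:dict} in the spirit of
\cite{Gantner}.

Let $T$ be of type $(M,\omega)$ with $0\in\rho_S(T)$, and put $R(z)=(z-T)^{-1}$.
For $\psi\in(\omega,\pi)$ and small $\varepsilon>0$, let $\Gamma$ be the boundary
of $\{|z|>\varepsilon,\ |\Arg z|<\psi\}$, running from $\infty e^{i\psi}$ to
$\infty e^{-i\psi}$. On $\Gamma$ and outside this region,
$\|R(z)\|\le C/(1+|z|)$. If $f$ is holomorphic off $(-\infty,0]$ and decays like a
negative power at infinity, then
\[
D(f)=\frac1{2\pi i}\int_\Gamma f(z)R(z)\,dz
\]
is independent of $\psi$ and $\varepsilon$ by Cauchy's theorem. Let $\Gamma_I$ and
$f_I$ be the copies of $\Gamma$ and $f$ under $z\mapsto z_I$, and put
$ds_I=-I\,ds$. Then
\begin{equation}\label{eq:DI}
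\Lambda_ID(f)=\frac1{2\pi}\int_{\Gamma_I}f_I(s)\,ds_I\,S_R^{-1}(s,T).
\end{equation}
Suppose in addition that $f$ is $O(|z|^{-b})$ at $0$ for some $b<1$ and extends
continuously to the edges of the cut, with values $f^\pm(t)$ at $-t\pm i0$. Then
$\Gamma$ can be collapsed onto the cut:
\begin{equation}\label{eq:collapse}
D(f)=\frac1{2\pi i}\int_0^\infty\bigl(f^-(t)-f^+(t)\bigr)U(t)\,dt .
\end{equation}
We also need the two forms of the scalar Cauchy kernel,
\begin{equation}\label{eq:twoforms}
S_R^{-1}(p,w)=(\overline p-w)\bigl(w^2-2\Re(p)w+|p|^2\bigr)^{-1}
=\bigl(p^2-2\Re(w)p+|w|^2\bigr)^{-1}(p-\overline w).
\end{equation}
Their equality follows on clearing denominators and using $x^2=2\Re(x)x-|x|^2$ for
$x=p,w$.

\begin{proposition}
For $0<\alpha<1$, $p\in\Sigma(\alpha\pi)$ and $I\in\Sph$,
\[
F_\alpha(p,T)=\frac1{2\pi}\int_{\Gamma_I}S_R^{-1}(p,s^\alpha)\,ds_I\,S_R^{-1}(s,T).
\]
\end{proposition}

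\begin{proof}
Let $g(z)=(z^{2\alpha}-2\Re(p)z^\alpha+|p|^2)^{-1}$. By \eqref{eq:DI} and the first
form in \eqref{eq:twoforms}, the right side is
$\overline p\,\Lambda_ID(g)-\Lambda_ID(z^\alpha g)$. Since $\arg p>\alpha\pi$,
formula \eqref{eq:collapse} applies to $g$ and to $z^\alpha g$. It turns this
expression into
\[
\frac1{2\pi}\int_0^\infty\bigl[S_R^{-1}(p,t^\alpha e^{-I\alpha\pi})
-S_R^{-1}(p,t^\alpha e^{I\alpha\pi})\bigr]\,I\,S_R^{-1}(-t,T)\,dt .
\]
By the second form in \eqref{eq:twoforms}, the bracket equals
$-2t^\alpha\sin(\alpha\pi)(p^2-2pt^\alpha\cos(\alpha\pi)+t^{2\alpha})^{-1}I$. This
gives \eqref{eq:F}.
\end{proof}

\begin{proposition}
For $a>0$, the operator
\[
T^{-a}:=\frac1{2\pi}\int_{\Gamma_I}s^{-a}\,ds_I\,S_R^{-1}(s,T)
\]
is independent of $I$, $\psi$ and $\varepsilon$. We have $T^{-a}T^{-b}=T^{-a-b}$
for $a,b>0$, and $T^{-\alpha}=B_\alpha^{-1}$ for $0<\alpha<1$.
\end{proposition}

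\begin{proof}
The conjugation $P+iN\mapsto P-iN$ sends $R(z)$ to $R(\overline z)$, and
reflection in the real axis reverses $\Gamma$. Hence $D(z^{-a})$ is fixed by the
conjugation and lies in $\B(V)$. By \eqref{eq:DI}, $T^{-a}=D(z^{-a})$ for every
$I$.

Compute $T^{-b}$ on a contour $\Gamma'$ with $\psi'>\psi$ and
$\varepsilon'<\varepsilon$. For $z\in\Gamma$ and $w\in\Gamma'$, both terms of
\[
R(z)R(w)=\frac{R(z)}{w-z}-\frac{R(w)}{w-z}
\]
have norm at most $C/(|z||w|)$, so Fubini's theorem applies to each. Since
$\int_{\Gamma'}w^{-b}(w-z)^{-1}dw=2\pi i\,z^{-b}$ and
$\int_\Gamma z^{-a}(w-z)^{-1}dz=0$, we obtain $T^{-a}T^{-b}=D(z^{-a-b})$.

Lastly, \eqref{eq:collapse} gives $T^{-\alpha}=c\int_0^\infty t^{-\alpha}U(t)\,dt$.
For $\lambda,t>0$ we have $0<k_\lambda(t)\le t^{-\alpha}/(\pi\sin(\alpha\pi))$, so
$K(\lambda)\to T^{-\alpha}$ in norm as $\lambda\downarrow0$ by dominated
convergence. Thus \eqref{eq:factor} holds at $\lambda=0$ with $K(0)=T^{-\alpha}$,
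and as before it gives $K(0)=B_\alpha^{-1}$.
\end{proof}

\end{document}
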